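\documentclass[10pt,fleqn]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gb}{\nabla}
\newcommand{\tht}{\theta}
\newcommand{\lam}{\lambda}
\newcommand{\uh}{\hat u}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
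\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sB}{\mathsf{B}}

\begin{document}

\title[Obukhov--Corrsin spectrum and persistent skewness]
{The Obukhov--Corrsin spectrum and persistent skewness:\\ static velocity case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a passive tracer in two and three dimensions, stirred at arbitrarily large P\'eclet number by a static velocity.
The velocity consists of dyadic Fourier shells with arbitrary phases, and its stream function has nearly the same amplitude in neighbouring shells.
We prove the formula for the tracer spectrum proposed by Howells in 1960.
It contains both the Obukhov--Corrsin and the Batchelor--Howells--Townsend ranges, and places the transition at the classical wavenumber.
We then find the growth of every integer moment of the tracer gradient under an imposed mean gradient, and deduce that local isotropy fails.
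For marginal planar flows, the derivative skewness stays close to $3/\sqrt2$ as the P\'eclet number tends to infinity.
For power-law flows in either dimension, the normalised fifth moment diverges like a power of the P\'eclet number.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A tracer stirred by a multiscale flow is expected to show two spectral ranges.
Where advection dominates, Obukhov \cite{obukhov} and Corrsin \cite{corrsin} (OC below) argued that velocity increments of size $\ell^h$ produce tracer increments of size $\ell^{(1-h)/2}$.
Where diffusion dominates, Batchelor, Howells and Townsend \cite{bht} (BHT below) found the tracer spectr, um $T(k)$ to be proportional to $k^{-4}E(k)$, with $E$ the energy spectrum.
Howells \cite{howells} (see also \cite{moffatt}) then proposed a closure joining the two.
It keeps the BHT expression, but replaces the molecular diffusivity $\kappa$ by an eddy diffusivity due to the smaller scales:
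\begin{equation}\label{q:howells}
   T(k)\propto\chi\,\lam(k)^{-3}k^{-4}E(k),
   \qquad
   \lam(k)^2=\kappa^2+\frac4d\int_k^\infty E(s)s^{-2}\dd s.
\end{equation}
Here $\chi$ is the rate of dissipation of tracer variance and $d$ is the dimension.

The classical theory also assumes \emph{local isotropy}: the small scales should forget the direction of a large-scale gradient, so that normalised odd moments of the tracer gradient vanish at large P\'eclet number.
Measurements contradict this.
The skewness of the derivative along the mean gradient stays of order one, and higher odd moments grow \cite{sreenivasan,warhaft,shraiman-siggia,celani}.
Holzer and Siggia \cite{holzer-siggia} observed such a skewness in synthetic planar flows, which indicates that the cause lies in the advection--diffusion equation itself.
Formal expansions in the roughness of the velocity predict exponents for even and odd moments \cite{gawedzki-kupiainen,pumir,antonov}.
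We know of no earlier proof that the skewness persists in a statistically symmetric multiscale flow.

For static velocities with random phases, Jolly and Wirosoetisno proved the BHT law at small amplitude \cite{jw1,jw2}.
In \cite{jw3}, the starting point of this paper, they treated planar velocities of any amplitude $U$, at wavenumbers above a multiple of $U^2$.
They left open the OC range and the classical value of the transition wavenumber.
Rigorous results on the OC range have mostly concerned time-dependent flows: white-in-time models \cite{rowan}, deterministic constructions \cite{armstrong-vicol}, and a kinematic model with swept eddies \cite{fefferman-mayboroda,delellis}.
In the plane there is an obstruction, since continuous and nondegenerate random static velocities do not dissipate anomalously \cite{bbdm}.

It is therefore natural to look at rougher static velocities, with $h$ near the critical value $-1$.
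Owhadi \cite{owhadi} studied eddy diffusivities of multiscale periodic flows with widely separated scales.
The effective diffusivity of critical random flows was determined in \cite{cmow,abk1}.
For $h$ slightly above $-1$, Armstrong, Bou-Rabee and Kuusi \cite{abk2} proved superdiffusion, together with H\"older bounds uniform in $\kappa$.
Closest to our work is that of Morfe, Otto and Wagner \cite{mow}, who relate the gradient in the critical Gaussian flow, in a mean-square sense, to a geometric Brownian motion on $\mathrm{SL}(2)$.
The operator $\cG$ in \S\ref{s:mom} is the generator of such a motion.
Mean-square approximations do not control odd moments, which result from cancellations between much larger contributions.

Here we treat static flows in this regime whose Fourier shells are in the ratio~$2$.
Theorem~\ref{t:spec} proves \eqref{q:howells}, including its constant, with a small relative error that is uniform in the shell and in the P\'eclet number.
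Theorem~\ref{t:mom} gives the growth of all integer moments of the gradient.
Theorem~\ref{t:skew} shows that local isotropy fails, and that in marginal planar flows the skewness stays near $3/\sqrt2$.
These results hold for every choice of the phases, with no ensemble average.

Two restrictions should be kept in mind.
First, each shell must be weak relative to the eddy diffusivity of the smaller ones.
For power laws this puts no bound on the P\'eclet number, but it requires $1+h$ to be small.
We therefore reach neither the Kolmogorov value $h=1/3$ nor the steep spectra of \cite{jw3}.
Second, each octave contains a fixed number of modes, as in kinematic simulations \cite{fung}, and the proof uses the dyadic arrangement of these modes.
Gaussian fields with all modes present are not covered.

\bigskip\hbox to\hsize{\qquad\hrulefill\qquad}\medskip

Let $\T^d=(\R/2\pi\Z)^d$ with $d\in\{2,3\}$.
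Given $\kappa>0$, a mean gradient $G\in\R^d$ and a source $g$, we consider the mean-zero solution of
\begin{equation}\label{q:tht}
   -\kappa\Delta\tht+u\cdot\gb\tht=g-u\cdot G.
\end{equation}
Thus $G\cdot x+\tht$ is a steady tracer with source $g$.
We assume that $\hat g_k=0$ unless $0<|k|<\kappa_g$, and put $\kappa_g=0$ when $g=0$.
Writing $\av f$ for the average over $\T^d$ and $\|f\|_2^2=\av{|f|^2}$, we define the total gradient, the flux and the dissipation by
\begin{equation}\label{q:flux}
   v:=G+\gb\tht,\qquad F:=\kappa v-u\tht,\qquad \chi:=\kappa\|v\|_2^2.
\end{equation}
Equation \eqref{q:tht} and its energy balance then read
\begin{equation}\label{q:bal}
   \gb\cdot F=u\cdot G-g,\qquad \chi=G\cdot\av F+\av{g\tht}.
\end{equation}

Let $S=\{q\in\Z^d:|q|^2=1\text{ or }2\}$ and $n_q=q/|q|$.
We give $q\in S$ the weight
\[
   \varpi_q=\frac{4-d}{2d(d+2)}\quad\text{if }|q|^2=1,
   \qquad
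   \varpi_q=\frac1{d(d+2)}\quad\text{if }|q|^2=2.
\]
These weights sum to one and reproduce the second and fourth moments of a uniformly distributed unit vector:
\begin{equation}\label{q:design}
   \sum_q\varpi_q n_\alpha n_\beta=\frac{\delta_{\alpha\beta}}d,\qquad
   \sum_q\varpi_q n_\alpha n_\beta n_\mu n_\nu
   =\frac{\delta_{\alpha\beta}\delta_{\mu\nu}+\delta_{\alpha\mu}\delta_{\beta\nu}+\delta_{\alpha\nu}\delta_{\beta\mu}}{d(d+2)}.
\end{equation}
Given $N\le\infty$ and amplitudes $A_j>0$, our velocity is
\begin{equation}\label{q:u}
   u=\sum_{j=0}^Nu_j,\qquad u_j(x)=\sum_{k\in2^jS}\uh_k\ex^{\im k\cdot x},
\end{equation}
where $\uh_{-k}=\overline{\uh_k}$, $k\cdot\uh_k=0$ and, for $k=2^jq$,
\begin{equation}\label{q:uk}
   \operatorname{Re}\,(\uh_k\otimes\overline{\uh_k})=\frac d{d-1}\,\varpi_qA_j^2|k|^2(I-n_q\otimes n_q).
\end{equation}
In two dimensions this means $\uh_k=\frac\im2A_jk^\perp X_k$ with $|X_k|=1$.
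In three dimensions each mode is circularly polarised, with arbitrary phase and handedness.
If the phases are independent and uniform, and the handednesses are independent fair signs, then $u$ is statistically homogeneous and invariant under all symmetries of the square or cube.

\medskip\noindent{\bf Notation:}
The letter $c$ and the symbol $O(\cdot)$ stand for constants that depend only on $d$, on the cutoff $\varphi$ below and, where there is one, on the order $p$ of a moment.
Fix a smooth, radial, radially nonincreasing $\varphi$ with $\varphi(k)=1$ for $|k|\le\frac32$ and $\varphi(k)=0$ for $|k|\ge\frac74$.
For $-1\le j<N$ let $P_j$ be the Fourier multiplier with symbol $\varphi(2^{-j}k)$, and let $P_N$ be the identity.
We put
\[
   \Pi_j:=P_j-P_{j-1},\qquad \tht_j:=P_j\tht,\qquad v_j:=P_jv.
\]
Thus $v_{-1}=G$ and $v_N=v$.
The symbol of $\Pi_j$ vanishes for $|k|\le\frac342^j$, equals $1$ on $2^jS$, and vanishes on the other shells of $u$.

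We shall use operators on bounded continuous functions on $\R^d$ of the form
\begin{equation}\label{q:K}
   (\cK f)(x)=\sum_{q\in\Z^d}\ex^{\im q\cdot x}\int\mu_q(\mathrm dy)\,f(x-y),
\end{equation}
where the $\mu_q$ are matrix-valued measures on $\R^d$.
We call $q$ a \emph{transfer} of $\cK$ if $\mu_q\ne0$.
By $\cK I$ we mean the matrix function obtained by applying $\cK$ to the constant unit vectors, also viewed as a multiplication operator.
The \emph{mean} of $\cK$ is $\overline\cK:=\av{\cK I}=\mu_0(\R^d)$.

Let $\nu(q)$ be the largest power of $2$ dividing $q$, with $\nu(0)=\infty$.
We define the weights
\begin{align*}
   &W_j(q,y):=\max\{1,2^j/\nu(q)\}^{1/2}(1+2^j|y|),\\
   &w_j(q,y):=(2^j/\nu(q))^{1/2}(1+2^j|y|)\quad\text{for }q\ne0,
   \qquad w_j(0,y):=2^j|y|,
\end{align*}
and the corresponding norm and seminorm
\[
   \|\cK\|_{(j)}:=\sum_q\int W_j(q,y)\,|\mu_q|(\mathrm dy),\qquad
   [\cK]_j:=\sum_q\int w_j(q,y)\,|\mu_q|(\mathrm dy).
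\]
The first is an algebra norm.
The second ignores constant matrices and contracts from one shell to the next.

\begin{lemma}\label{t:op}
For operators of the form \eqref{q:K}, the following hold.

\noindent\textup{(a)} $\|\cK\cK'\|_{(j)}\le\|\cK\|_{(j)}\|\cK'\|_{(j)}$.
The number $\|\cK\|_{(j)}$ bounds $|\overline\cK|$, $\|\cK I\|_{(j)}$, $[\cK]_j$ and the norms of $\cK$ on $L^2(\T^d)$ and $L^\infty$.
Moreover,
\begin{equation}\label{q:freeze}
   \|\cK f-(\cK I)f\|_2\le2^{-j}\|\cK\|_{(j)}\|\gb f\|_2.
\end{equation}

\noindent\textup{(b)} $[\cK]_{j-1}\le2^{-1/2}[\cK]_j$, and $[\cK+E]_j=[\cK]_j$ for any constant matrix $E$.

\noindent\textup{(c)} Let $\overline\cK=0$ and let all transfers of $\cK$ satisfy $|q|\le\frac722^j$.
If $\cM$ is the multiplier with symbol $m(2^{-j}k)$, where $m\in C_c^\infty$, then
$\|\cM\cK\|_{(j)}+\|\cK\cM\|_{(j)}\le c(m)[\cK]_j$.
The constant is uniform on bounded subsets of $C_c^\infty$.
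\end{lemma}

For moments of order $p$ we need the dual norms.
Let $f(x_1,\dots,x_p)$ be a continuous function on $(\T^d)^p$ with values in tensors of order $p$.
For $y\in(\R^d)^p$ we write $|y|=\sum_a|y_a|$ and
\[
   \tilde f(q,y):=\av{\ex^{-\im q\cdot x}f(x+y_1,\dots,x+y_p)},\qquad \bar f:=\tilde f(0,0),
\]
the average being over $x$.
We then put
\[
   \|f\|_j^*:=\sup_{q,y}\frac{|\tilde f(q,y)|}{W_j(q,y)},\qquad
   [f]_j^*:=\sup_{(q,y)\ne(0,0)}\frac{|\tilde f(q,y)-\mathbf 1_{q=0}\bar f|}{w_j(q,y)}.
\]
We write $\cK^{(a)}$ for $\cK$ acting on the $a$th variable and the $a$th tensor index.

\begin{lemma}\label{t:multi}
We have $\|\cK^{(a)}f\|_j^*\le\|\cK\|_{(j)}\|f\|_j^*$, and
\begin{equation}\label{q:multi}
   |\bar f|\le\|f\|_j^*,\qquad \|f-\bar f\|_j^*\le[f]_j^*\le2^{-1/2}[f]_{j-1}^*.
\end{equation}
If $f$ has only wavenumbers $|k|\le\frac742^j$ in each variable, then $[f]_j^*\le c\,\|f\|_j^*$.
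\end{lemma}

\noindent Both lemmas are proved in Appendix~\ref{s:app}.

\section{Weakly coupled shells}\label{s:main}

The discrete form of the eddy diffusivity in \eqref{q:howells} is
\begin{equation}\label{q:lam}
   \lam_j:=\Bigl(\kappa^2+2\sum_{j<i\le N}A_i^2\Bigr)^{1/2},\qquad -1\le j\le N.
\end{equation}
We define the coupling of the $j$th shell, and the largest coupling, by
\[
   \eps_j:=A_j/\lam_j,\qquad \eps:=\sup_j\eps_j,
\]
so that $\lam_{j-1}^2=(1+2\eps_j^2)\lam_j^2$.
Our standing assumptions are
\begin{equation}\label{q:hyp}
   2^{-1/8}A_j\le A_{j+1}\le A_j,\qquad \sum_jA_j<\infty,\qquad \eps\le\eps_0,
\end{equation}
with $\eps_0$ a small constant.
The second condition makes $u$ the divergence of a continuous antisymmetric matrix, so \eqref{q:tht} has a unique $H^1$ solution even when $N=\infty$.

The main example is the power law
\begin{equation}\label{q:power}
   A_j=A\,2^{-\gamma j},\qquad N=\infty,
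\end{equation}
which has $h=\gamma-1$.
Here $\eps_j^2\le(4^\gamma-1)/2$, so for small $\gamma>0$ the assumptions hold for \emph{all} $A$ and $\kappa$.

\subsection{The spectrum}

Let $j_g$ be the least $j\ge0$ with $\frac342^j\ge\kappa_g$.

\begin{theorem}\label{t:spec}
There is an $\eps_0>0$ such that, for $u$ given by \eqref{q:u}--\eqref{q:uk} and satisfying \eqref{q:hyp}, and for every finite $j$ with $j_g\le j\le N$,
\begin{equation}\label{q:spec}
   \|\Pi_j\tht\|_2^2=\bigl(1+O(\delta_j^*+\kappa_g2^{-j})\bigr)\,
   \frac{\chi}{d\,\lam_j^3}\sum_{k\in2^jS}\frac{|\uh_k|^2}{|k|^4},
\end{equation}
where $\delta_j^*:=\min\{\eps,\ \eps_j+\sum_{i>j}\eps_i^3\}$.
If $g=0$, then also
\begin{equation}\label{q:chi}
   \chi=(1+O(\eps))\,\lam_{-1}|G|^2.
\end{equation}
\end{theorem}

For the power law \eqref{q:power}, $\lam_j^2$ is comparable to $\kappa^2+A_j^2/\gamma$.
For $2^j$ large compared with $\kappa_g$, the theorem therefore gives the two-sided bounds
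\[
   \|\Pi_j\tht\|_2^2\asymp
   \begin{cases}
      \chi\,\gamma^{3/2}A^{-1}\,2^{-(1-h)j}, & 2^j\le k_*,\\
      \chi\,A^2\kappa^{-3}\,2^{-(4+2h)j}, & 2^j\ge k_*,
   \end{cases}
   \qquad k_*:=\Bigl(\frac A{\kappa\sqrt\gamma}\Bigr)^{1/(1+h)}.
\]
These are the OC and BHT laws, and $k_*$ is the classical transition wavenumber.
Although \eqref{q:spec} has a relative error, the exponents are exact.
The error tends to zero as $j\to\infty$, so the BHT constant is exact as well.
By \eqref{q:chi}, the dissipation due to a mean gradient stays bounded away from zero as $\kappa\to0$.

\subsection{Moments of the gradient}

Now let $g=0$ and $|G|=1$.
For an integer $p\ge1$ we define
\[
\begin{aligned}
   &\Gamma_j:=\av{|v_j|^p}, &&\omega_p:=\frac{p(p+d)}{2(d+2)}, &&b_p:=\int e_1^p\dd e &&(p\text{ even}),\\
   &\Gamma_j:=\av{|v_j|^{p-1}v_j}, &&\omega_p:=\frac{(p-1)(p+d+1)}{2(d+2)}, &&b_p:=d\int e_1^{p+1}\dd e &&(p\text{ odd}),
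\end{aligned}
\]
where $\mathrm de$ is the uniform probability on the unit sphere.
For odd $p$, $\Gamma_j$ is a vector.
We measure the depth of the cascade and the accumulated error by
\[
   R_j:=\lam_{-1}/\lam_j,\qquad
   \cE_j:=\min\Bigl\{\sum_i\eps_i^3,\ \eps\log R_j\Bigr\}.
\]

\begin{theorem}\label{t:mom}
For each $p\ge1$ there is an $\eps_0>0$ such that, under \eqref{q:hyp} and for $0\le j\le N$,
\begin{equation}\label{q:growth}
   \log|\Gamma_j|=\omega_p\log R_j+O(\cE_j).
\end{equation}
For odd $p$ we also have $\Gamma_j/|\Gamma_j|=G+O(\cE_j)$.
For every unit vector $e$,
\begin{equation}\label{q:dir}
   \av{(e\cdot v_j)^p}=O\bigl((\eps+R_j^{-1})|\Gamma_j|\bigr)+
   \begin{cases} b_p\,\Gamma_j, & p\text{ even},\\ b_p\,e\cdot\Gamma_j, & p\text{ odd}.\end{cases}
\end{equation}
\end{theorem}

The case $j=N$ describes the gradient itself, and smaller $j$ describe the gradient averaged over the length $2^{-j}$.
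For even $p>2$ we have $\omega_p-p/2=p(p-2)/(2d+4)>0$, so the tracer is intermittent.
The $\omega_p$ agree with the first-order exponents predicted in \cite{gawedzki-kupiainen,pumir,antonov}.
We return to odd $p$ in \S\ref{s:marg}.

\section{Proof of Theorems~\ref{t:spec} and~\ref{t:mom}}\label{s:pf}

The proof has three parts.
We first remove the shells one at a time, starting from the smallest scale, and obtain an exact closure for the flux.
This is a version of the smooth Feshbach map of \cite{bcfs}, in the spirit of the scale-by-scale homogenisation of \cite{cmow}.
We then combine the closure with the energy balance to find the spectrum.
Finally we return from large to small scales and follow the moments.
In that step every error is bounded by the \emph{signed} moment, not by the much larger absolute one, which is what allows $p$ to be odd.

Until \S\ref{s:inf} we take $N<\infty$, so that $\tht$ is smooth.
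To keep track of errors we define
\begin{equation}\label{q:eta}
   \eta_N:=0,\qquad \eta_{j-1}:=(1-\tfrac13\eps_j^2)\eta_j+\eps_j^3,\qquad \delta_j:=\eps_j+\eta_j.
\end{equation}
By induction, $\eta_j\le3\eps$ and $\eta_j\le\sum_{i>j}\eps_i^3$.
Summing \eqref{q:eta} gives $\sum_{j\ge0}\eps_j^2\eta_j\le3\sum_j\eps_j^3$.
Since $R_j=\prod_{i\le j}(1+2\eps_i^2)^{1/2}$, it follows that
\begin{equation}\label{q:delta}
   \delta_j\le4\delta_j^*\le4\eps,\qquad \sum_{i\le j}\eps_i^2\delta_i\le c\,\cE_j.
\end{equation}
For $\eps_0$ small and $1\le j\le N$, \eqref{q:hyp} and \eqref{q:eta} also give
\begin{equation}\label{q:slow}
   2^{-1/8}\le\eps_{j-1}/\eps_j\le2^{1/8},\qquad \eps_{j-1}\delta_{j-1}\le2^{1/3}\eps_j\delta_j.
\end{equation}

\subsection{Closing the flux}\label{s:close}

We write $f\equiv_jf'$ if $f$ and $f'$ have the same Fourier coefficients for $|k|\le\frac742^j$.
For $j=N$ this is to mean $f=f'$.
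The first approximation to the effect of the $j$th shell on a uniform gradient is given by
\begin{equation}\label{q:B}
   \phi_j:=\lam_j^{-1}\Delta^{-1}u_j,\qquad
   B_j:=\gb\phi_j=-\frac1{\lam_j}\sum_{k\in2^jS}\frac{\im k\otimes\uh_k}{|k|^2}\,\ex^{\im k\cdot x}.
\end{equation}
We regard $\phi_j$ as a row vector, and write $D^{\rm s}$ for the symmetric part of a matrix $D$.

\begin{prop}\label{t:close}
For $\eps_0$ small, there are real matrices $D_j$ and operators $\cD_j$ \textup($-1\le j\le N$\textup), and operators $\cX_j$ and $\cY_j=\gb\cX_j$ \textup($0\le j\le N$\textup), with the following properties.

\noindent\textup{(i)} $\cD_j$ has mean zero and transfers $|q|\le\frac722^j$, and
\begin{equation}\label{q:Dbd}
   [\cD_j]_j\le c_1\lam_j\eps_j^2\quad(j\ge0),\qquad |D_j^{\rm s}-\lam_jI|\le c_2\lam_j\eta_j.
\end{equation}

\noindent\textup{(ii)} Functions in the range of $\cX_j$ have Fourier support in that of $\Pi_j$, and
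\begin{align}
   &2^j\|\cX_j\|_{(j)}+\|\cY_j\|_{(j)}\le c\,\eps_j,\label{q:Xbd}\\
   &2^j\|\cX_jI-\phi_j\|_{(j)}+\|\cY_jI-B_j\|_{(j)}\le c\,\eps_j\delta_j.\label{q:Xlead}
\end{align}

\noindent\textup{(iii)} The solution of \eqref{q:tht} satisfies
\begin{align}
   &F\equiv_jD_jv+\cD_jv_j-u\tht_j &&\text{for }j\ge j_g-1,\label{q:closure}\\
   &\Pi_j\tht=\cX_jv_{j-1},\qquad v_j=(1+\cY_j)v_{j-1} &&\text{for }j\ge j_g.\label{q:step}
\end{align}
\end{prop}

\begin{proof}
We start from $D_N=\kappa I$ and $\cD_N=0$, for which \eqref{q:closure} is the definition of $F$.
Suppose that (i) holds for some $j\ge0$.
Let $\cC_j$ be the multiplier with symbol $\Pi_j(k)/(k\cdot D_jk)$, and let $u^{(j)}$ be the sum of the $u_i$ with $i\le j+1$.
We define
\begin{equation}\label{q:def}
\begin{aligned}
   &\cV_j:=\cC_j(\gb\cdot\cD_j-u^{(j)}\cdot), &&\cX_j:=\cV_j(1-\gb\cV_j)^{-1},\\
   &\cN_j:=\cD_j\cY_j-u^{(j)}\cX_j, &&E_j:=\overline{\cN_j},\qquad D_{j-1}:=D_j+E_j.
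\end{aligned}
\end{equation}
Finally, $\cD_{j-1}$ is obtained from
\begin{equation}\label{q:Dnew}
   \cD_j+\cN_j-E_j-E_j\cY_j
\end{equation}
by deleting all transfers with $|q|>\frac722^{j-1}$.
It has mean zero, because $\cY_jI$ is a gradient.
All these operators preserve real functions, so $E_j$ is real.

\smallskip\noindent\emph{Bounds on the operators.}
We choose $c_1$, then $c_2$, then $\eps_0$, requiring in particular $c_1\eps\le1$ and $3c_2\eps\le\frac12$.
In this step the constants $c$ do not depend on $c_1$ or $c_2$.
Since $\nu(k)=2^i$ on $2^iS$, \eqref{q:hyp} gives
\begin{equation}\label{q:ubd}
   \|u^{(j)}\|_{(j)}\le c\sum_{i\le j+1}2^iA_i\,2^{(j-i)/2}\le c\,2^jA_j.
\end{equation}
For $j<N$, the symbol of $4^j\lam_j\cC_j$, as a function of $2^{-j}k$, lies in a bounded subset of $C_c^\infty$.
Hence
\[
   2^j\|\cC_j\|_{(j)}+\|\gb\cC_j\|_{(j)}\le c\,2^{-j}/\lam_j.
\]
The same bound holds for $j=N$, by splitting $\Pi_N$ into dyadic pieces and summing a geometric series.
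We bound the term $\cC_j\gb\cdot\cD_j$, which is absent when $j=N$, by Lemma~\ref{t:op}(c).
This gives
\[
   2^j\|\cV_j\|_{(j)}+\|\gb\cV_j\|_{(j)}\le c\,(\eps_j+c_1\eps_j^2)\le c\,\eps_j.
\]
The inverse in \eqref{q:def} is therefore given by a Neumann series.
We obtain \eqref{q:Xbd}, and also
\begin{equation}\label{q:X1}
   2^j\|\cX_j+\cC_ju^{(j)}\cdot\|_{(j)}+\|\cY_j+\gb\cC_ju^{(j)}\cdot\|_{(j)}\le c\,(1+c_1)\eps_j^2.
\end{equation}
For $j<N$ we may write $\cY_j=\cM\cY_j$, where $\cM$ is a smooth cutoff equal to $1$ on the support of $\Pi_j$.
Lemma~\ref{t:op}(c) and \eqref{q:ubd} then give
\begin{equation}\label{q:Nbd}
   \|\cD_j\cY_j\|_{(j)}\le c\,c_1\lam_j\eps_j^3,\qquad |E_j|\le\|\cN_j\|_{(j)}\le c\,\lam_j\eps_j^2.
\end{equation}
Deleting transfers does not increase the seminorm.
So by Lemma~\ref{t:op}(b) and \eqref{q:slow}, for $j\ge1$,
\[
   [\cD_{j-1}]_{j-1}\le2^{-1/2}(c_1+c)\lam_j\eps_j^2\le2^{-1/4}(c_1+c)\lam_{j-1}\eps_{j-1}^2.
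\]
The first bound in \eqref{q:Dbd} thus propagates if $c_1$ is large, and we fix such a $c_1$.

\smallskip\noindent\emph{The eddy diffusivity.}
Among the shells of $u$, the symbol of $\Pi_j$ sees only the $j$th, so
\begin{equation}\label{q:Cu}
   \cC_ju^{(j)}=\sum_{k\in2^jS}\frac{\uh_k}{k\cdot D_jk}\,\ex^{\im k\cdot x}.
\end{equation}
Using \eqref{q:X1}, \eqref{q:Nbd} and \eqref{q:uk}, and pairing $k$ with $-k$, we find
\[
   E_j=A_j^2\,\Phi(D_j^{\rm s})+O(\lam_j\eps_j^3),\qquad
   \Phi(D):=\frac d{d-1}\sum_{q\in S}\varpi_q\frac{I-n_q\otimes n_q}{n_q\cdot Dn_q}.
\]
For symmetric $H$ with $|H|\le\lam/2$, \eqref{q:design} gives
\[
   \Phi(\lam I+H)=\lam^{-1}I+\lam^{-2}LH+O(\lam^{-3}|H|^2).
\]
Here $L$ acts as $-1$ on multiples of $I$, and as $2/((d-1)(d+2))\le\frac12$ on traceless matrices.
Let $h_j:=|D_j^{\rm s}-\lam_jI|/\lam_j$, in the Hilbert--Schmidt norm.
Since $\lam_{j-1}=\lam_j(1+\eps_j^2+O(\eps_j^4))$, we obtain
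\[
   h_{j-1}\le\frac{1+\frac12\eps_j^2+c\,\eps_j^2h_j}{(1+2\eps_j^2)^{1/2}}\,h_j+c\,\eps_j^3.
\]
We let $c_2$ be the last constant $c$.
As $h_j\le3c_2\eps$, the fraction is at most $1-\frac13\eps_j^2$ for $\eps_0$ small.
Comparing with \eqref{q:eta} gives $h_{j-1}\le c_2\eta_{j-1}$, which completes (i).
Now \eqref{q:Xlead} follows from \eqref{q:X1}, \eqref{q:Cu} and $h_j\le c_2\eta_j$.

\smallskip\noindent\emph{The identities.}
Suppose that \eqref{q:closure} holds for some $j\ge j_g$.
We take its divergence, apply $\Pi_j$, and use \eqref{q:bal} with $\Pi_jg=0$.
This gives
\[
   \Pi_j\tht=\cC_j(\gb\cdot\cD_jv_j-u\cdot v_j)=\cV_jv_j.
\]
For the second equality, the shells $i\ge j+2$ have $|k|\ge4\cdot2^j$ and cannot connect two wavenumbers of modulus at most $\frac742^j$.
Hence $v_j=v_{j-1}+\gb\cV_jv_j$, and \eqref{q:step} follows.
Substituting \eqref{q:step} in \eqref{q:closure}, and dropping the shells $i\ge j+2$ for the same reason, we get
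\[
   F\equiv_{j-1}D_jv+(\cD_j+\cN_j)v_{j-1}-u\tht_{j-1}.
\]
Since $v\equiv_{j-1}v_j$, we have
\[
   D_jv\equiv_{j-1}D_{j-1}v-E_j(1+\cY_j)v_{j-1}.
\]
This is \eqref{q:closure} at level $j-1$, with \eqref{q:Dnew} in place of $\cD_{j-1}$.
The deleted transfers cannot connect two wavenumbers of modulus at most $\frac742^{j-1}$, so deleting them changes nothing.
\end{proof}

\subsection{Computing the spectrum}\label{s:spec}

If $g=0$, then \eqref{q:closure} with $j=-1$ says that $\av F=D_{-1}G$.
With \eqref{q:bal} and \eqref{q:Dbd}, this proves \eqref{q:chi}.

For general $g$, we first show that
\begin{equation}\label{q:const}
   \lam_j\|v_j\|_2^2=(1+O(\delta_j))\,\chi\qquad\text{for }j_g\le j\le N.
\end{equation}
For $j=N$ this is the definition of $\chi$, so let $j<N$.
By \eqref{q:bal} and $P_jg=g$,
\[
   \av{v_j\cdot F}=\chi-G\cdot\av{u\tht_j}.
\]
On the other hand, incompressibility gives $\av{v_j\cdot u\tht_j}=G\cdot\av{u\tht_j}$.
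Pairing \eqref{q:closure} with $v_j$, we thus obtain the exact identity
\begin{equation}\label{q:exact}
   \chi=\av{v_j\cdot D_jv}+\av{v_j\cdot\cD_jv_j}.
\end{equation}
The last term is $O(\lam_j\eps_j^2\|v_j\|_2^2)$ by Lemma~\ref{t:op}(c).
Each $\hat v_k$ is a complex multiple of a real vector, so the first term involves only $D_j^{\rm s}$ and equals
\[
   (1+O(\eta_j))\,\lam_j\sum_k\varphi(2^{-j}k)|\hat v_k|^2.
\]
This sum lies between $\|v_j\|_2^2$ and $\|v_{j+1}\|_2^2$, and $\|v_{j+1}\|_2\le(1+c\eps_j)\|v_j\|_2$ by \eqref{q:step}.
This proves \eqref{q:const}.
It is because \eqref{q:exact} is exact that errors do not accumulate from shell to shell.

Next, write $V:=\|v_{j-1}\|_2$, which equals $(1+O(\eps_j))\|v_j\|_2$.
The norms $\|v_i\|_2$ are nondecreasing in $i$, and $v_{j_g-1}$ has wavenumbers at most $c\kappa_g$.
So \eqref{q:step}, \eqref{q:Xbd} and \eqref{q:slow} give
\begin{equation}\label{q:gradv}
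   \|\gb v_{j-1}\|_2\le c\,\kappa_gV+c\sum_{j_g\le i<j}2^i\eps_iV\le c\,2^j\tau V,
   \qquad \tau:=\delta_j+\kappa_g2^{-j}.
\end{equation}
By \eqref{q:freeze} and \eqref{q:Xlead}, it follows that
\[
   \|\Pi_j\tht-\phi_j\cdot v_{j-1}\|_2\le c\,2^{-j}\eps_j\tau V.
\]
We expand $\|\phi_j\cdot v_{j-1}\|_2^2$ as a sum over pairs $k,k'\in2^jS$.
If $k\ne k'$, then $|k-k'|\ge2^j$, and an integration by parts with \eqref{q:gradv} gives
\[
   |\av{\ex^{\im(k-k')\cdot x}v_{j-1}\otimes v_{j-1}}|\le c\,\tau V^2.
\]
For the terms $k=k'$, the matrix $\sum_k|k|^{-4}\operatorname{Re}(\uh_k\otimes\overline{\uh_k})$ is a multiple of $I$ by the symmetry of $S$.
Therefore
\[
   \|\Pi_j\tht\|_2^2=\frac{V^2}{d\,\lam_j^2}\sum_{k\in2^jS}\frac{|\uh_k|^2}{|k|^4}+O(4^{-j}\eps_j^2\tau V^2).
\]
The main term is comparable to $4^{-j}\eps_j^2V^2$.
Together with \eqref{q:const} and \eqref{q:delta}, this proves \eqref{q:spec}.

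\subsection{Computing the moments}\label{s:mom}

Now $g=0$ and $|G|=1$.
We put
\[
   f_j(x_1,\dots,x_p):=v_j(x_1)\otimes\dots\otimes v_j(x_p),\qquad m_j:=\bar f_j=\av{v_j^{\otimes p}}.
\]
By \eqref{q:step},
\begin{equation}\label{q:frec}
   f_j=\prod_{a=1}^p(1+\cY_j^{(a)})\,f_{j-1},\qquad f_{-1}=m_{-1}=G^{\otimes p}.
\end{equation}
Let $\sB_i:=\sum_aB_i^{(a)}$, and define $r_j$ by
\begin{equation}\label{q:ansatz}
   f_j=m_j+\sum_{0\le i\le j}\sB_im_j+r_j.
\end{equation}
Then $\bar r_j=0$ and $r_{-1}=0$.
The function $\sB_im$ has total wavenumber $q\in2^iS$, where $w_j(q,y)\ge2^{(j-i)/2}$.
These sets are disjoint, so by \eqref{q:slow}, for any constant tensor $m$,
\begin{equation}\label{q:Bsum}
   \Bigl[\sum_{i\le j}\sB_im\Bigr]_j^*+\Bigl[\sum_{i<j}\sB_im\Bigr]_j^*\le c\,\eps_j|m|.
\end{equation}

We claim that, for a suitable $c_3$ and for $\eps_0$ small,
\begin{equation}\label{q:rbd}
   [r_j]_j^*\le c_3\,\eps_j\delta_j|m_j|\qquad\text{for }0\le j<N.
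\end{equation}
We require $4c_3\eps\le1$, and keep the constants $c$ independent of $c_3$ until $c_3$ is fixed.
Let $0\le j\le N$, assume the claim for $j-1$ if $j\ge1$, and write $m=m_{j-1}$.
By \eqref{q:multi} and \eqref{q:slow},
\begin{equation}\label{q:rold}
   \|r_{j-1}\|_j^*\le[r_{j-1}]_j^*\le2^{-1/6}c_3\,\eps_j\delta_j|m|.
\end{equation}
We insert \eqref{q:ansatz} in \eqref{q:frec} and expand the product:
\begin{equation}\label{q:expand}
   f_j-f_{j-1}=\sum_a\cY_j^{(a)}m+\sum_a\cY_j^{(a)}\sum_{i<j}\sB_im+\sum_{a<b}\cY_j^{(a)}\cY_j^{(b)}m+z.
\end{equation}
By Lemma~\ref{t:multi}, \eqref{q:Xbd}, \eqref{q:Bsum} and \eqref{q:rold},
\[
   \|z\|_j^*\le c\,(1+c_3)\eps_j^2\delta_j|m|.
\]
In particular, by \eqref{q:Xlead},
\[
   f_j-f_{j-1}=\sB_jm+z'\qquad\text{with}\quad\|z'\|_j^*\le c\,\eps_j\delta_j|m|.
\]
Hence $m_j-m=\overline{z'}$, and
\[
   r_j=r_{j-1}+(z'-\overline{z'})-\sum_{i\le j}\sB_i\overline{z'}.
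\]
For $j<N$, the function $z'$ has wavenumbers at most $\frac742^j$ in each variable.
The last part of Lemma~\ref{t:multi}, with \eqref{q:Bsum} and \eqref{q:rold}, then gives
\[
   [r_j]_j^*\le(2^{-1/6}c_3+c)\,\eps_j\delta_j|m|.
\]
Since $|m|\le(1+c\eps^2)|m_j|$, the claim follows if $c_3$ is large and $\eps_0$ is small.

We now take the mean of \eqref{q:expand}.
The first sum contributes nothing, because $\av{\cY_jI}=0$.
Neither does the second.
Indeed, if $\cY_j$ and $B_i$ act on the same index, we meet $\av{\cY_jB_i}=0$.
If they act on different indices, we meet $\av{\cY_jI\otimes B_i}$.
This also vanishes, since $\cY_jI$ has wavenumbers at least $\frac342^j$, while $B_i$ has wavenumbers at most $2^{j-1/2}$.
In the third sum we use \eqref{q:Xlead}, and obtain
\begin{equation}\label{q:mrec}
   m_j=m_{j-1}+\sum_{a<b}\av{B_j^{(a)}B_j^{(b)}}\,m_{j-1}+O(\eps_j^2\delta_j|m_{j-1}|).
\end{equation}
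By \eqref{q:B}, \eqref{q:uk} and \eqref{q:design},
\[
   \av{(B_j)_{\alpha\beta}(B_j)_{\mu\nu}}
   =\eps_j^2\,\frac{(d+1)\delta_{\alpha\mu}\delta_{\beta\nu}-\delta_{\alpha\beta}\delta_{\mu\nu}-\delta_{\alpha\nu}\delta_{\beta\mu}}{(d-1)(d+2)}.
\]

The symmetric tensor $m_j$ is equivalent to the homogeneous polynomial $Q_j(e):=\av{(e\cdot v_j)^p}$.
We measure such polynomials in the $L^2$ norm $\|\cdot\|$ of the unit sphere, which is equivalent to the tensor norm.
Then \eqref{q:mrec} becomes
\begin{equation}\label{q:Qrec}
   Q_j=(1+\eps_j^2\cG)Q_{j-1}+O(\eps_j^2\delta_j\|Q_{j-1}\|),
\end{equation}
where
\[
   \cG Q:=\frac{(d+1)|e|^2\Delta_eQ-2p(p-1)Q}{2(d-1)(d+2)}.
\]
On spherical harmonics of degree $l\in\{p,p-2,\dots\}$, the operator $|e|^2\Delta_e$ acts as $p(p+d-2)-l(l+d-2)$.
So $\cG$ acts on them as
\begin{equation}\label{q:eig}
   \frac{p(p+d)}{2(d+2)}-\frac{(d+1)\,l(l+d-2)}{2(d-1)(d+2)}.
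\end{equation}
The largest eigenvalue is $\omega_p$, attained at $l=0$ for even $p$ and at $l=1$ for odd $p$.
All the others are at most $\omega_p-\frac65$.

Let $Q_j^\circ$ be the component of $Q_j$ in the top eigenspace.
By rotational invariance, on the unit sphere it equals $b_p\Gamma_j$ for even $p$, and $b_p\,e\cdot\Gamma_j$ for odd $p$.
Put $\rho_j:=\|Q_j-Q_j^\circ\|/\|Q_j^\circ\|$, and note that $\rho_{-1}$ depends only on $p$ and $d$.
As long as $\rho_{j-1}\le\rho_{-1}+1$, \eqref{q:Qrec} and the spectral gap give
\[
   \rho_j\le(1-\eps_j^2)\rho_{j-1}+c\,\eps_j^2\delta_j.
\]
Now $1-\eps_j^2\le(1+2\eps_j^2)^{-1/2}$ and $\delta_j\le4\eps$.
By induction, for $\eps_0$ small,
\[
   \rho_j\le\rho_{-1}R_j^{-1}+c\,\eps\qquad\text{for all }j.
\]
This proves \eqref{q:dir}.
Finally, projecting \eqref{q:Qrec} on the top eigenspace shows that $M_j:=R_j^{-\omega_p}\Gamma_j$ satisfies
\[
   |M_j-M_{j-1}|\le c\,\eps_j^2\delta_j|M_{j-1}|,
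\]
with $M_{-1}=1$ for even $p$ and $M_{-1}=G$ for odd $p$.
So $\log|M_j|$ and $M_j/|M_j|$ change by $O(\eps_j^2\delta_j)$ at each step.
Summing with \eqref{q:delta} completes the proof of Theorem~\ref{t:mom} for $N<\infty$.

\subsection{Infinitely many shells}\label{s:inf}

If $N=\infty$, we truncate $u$ after the shell $N'$.
As $N'\to\infty$, the ratios of the truncated $\lam_j$ and $\eps_j$ to the original ones tend to $1$ uniformly in $j\le N'$, because $\lam_j\ge\kappa$.
The above estimates therefore apply, after halving $\eps_0$.
The stream matrices converge uniformly, so the energy estimate gives convergence of $v$ in $L^2$.
This suffices for Theorem~\ref{t:spec}.
For Theorem~\ref{t:mom}, \eqref{q:step} and \eqref{q:Xbd} give $\|v\|_\infty\le\exp(c\sum_jA_j/\kappa)$ uniformly in $N'$, so all moments converge as well.
\qed

\section{Marginal spectra: persistent skewness}\label{s:marg}

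We keep $g=0$ and $|G|=1$, and put $R:=\lam_{-1}/\kappa$.
By \eqref{q:chi}, $R$ is the Nusselt number $\chi/\kappa$ up to a factor $1+O(\eps)$.
For odd $p$ and a unit vector $e$, the normalised derivative moment and its exponent are
\[
   \cS_p(e):=\frac{\av{(e\cdot v)^p}}{\av{(e\cdot v)^2}^{p/2}},\qquad
   \sigma_p:=\omega_p-\frac p2=\frac{(p-1)^2-d-2}{2(d+2)}.
\]
Local isotropy predicts that $\cS_p\to0$ as $R\to\infty$.
The usual dimensional estimate is $\cS_p\sim|G|/\|v\|_2\sim R^{-1/2}$.

The sharpest results hold when $\bar\eps:=\eps+\sum_j\eps_j^3$ stays small while $R\to\infty$.
There are two natural marginal families of this kind.
The first is the critical spectrum with a cut-off,
\begin{equation}\label{q:crit}
   A_j=A\quad\text{for }0\le j\le N<\infty,\qquad A/\kappa\le\eps_0.
\end{equation}
Here $\eps=A/\kappa$ and $\eps_j^2=\eps^2/(1+2(N-j)\eps^2)$.
Hence $\bar\eps\le3\eps$ for all $N$, while $R^2=1+2(N+1)\eps^2$.
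The second is a single flow, independent of $\kappa$, with a continuous stream function:
\begin{equation}\label{q:log}
   A_j=A\,(j+J)^{-2},\qquad N=\infty,
\end{equation}
with $J$ large.
Here $\eps_j^2\le2/(j+J)$.
Hence $\bar\eps\le cJ^{-1/2}$ for all $\kappa$, while $R\to\infty$ as $\kappa\to0$.

\begin{theorem}\label{t:skew}
For each odd $p\ge3$ there are $\eps_0>0$ and $R_0$ such that the following hold under \eqref{q:hyp} whenever $R\ge R_0$.

\noindent\textup{(a)} If $\bar\eps\le\eps_0$, then for every unit vector $e$,
\begin{equation}\label{q:Sp}
   \cS_p(e)=d^{p/2}b_p\,R^{\sigma_p}\bigl(e\cdot G+O(\bar\eps+R^{-1})\bigr).
\end{equation}
In particular, in two dimensions,
\begin{equation}\label{q:S3}
   \cS_3(e)=\frac3{\sqrt2}\,e\cdot G+O(\bar\eps+R^{-1}).
\end{equation}

\noindent\textup{(b)} For the power law \eqref{q:power} with $0<\gamma\le\eps_0^2$,
\begin{equation}\label{q:Spow}
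   c^{-1}R^{\sigma_p-c\sqrt\gamma}\le\max_{|e|=1}\cS_p(e)\le c\,R^{\sigma_p+c\sqrt\gamma}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{q:chi} and \eqref{q:dir} with $p=2$ and $j=N$,
\[
   \av{(e\cdot v)^2}=d^{-1}R\,\bigl(1+O(\eps+R^{-1})\bigr).
\]
In case (a) we have $\cE_N\le\bar\eps$, so Theorem~\ref{t:mom} gives $\Gamma_N=R^{\omega_p}(G+O(\bar\eps))$.
Inserting this in \eqref{q:dir} proves \eqref{q:Sp}.
For $d=2$ and $p=3$ we have $\sigma_3=0$ and $b_3=\frac34$, which gives \eqref{q:S3}.
In case (b) we have $\cE_N\le c\sqrt\gamma\log R$.
By \eqref{q:dir}, the maximum of $\av{(e\cdot v)^p}$ over $e$ is comparable to $|\Gamma_N|$, so \eqref{q:Spow} follows from \eqref{q:growth}.
\end{proof}

Thus for the planar flow \eqref{q:log}, as $\kappa\to0$, the second moments of the gradient become isotropic up to $O(J^{-1/2})$, while the skewness along $G$ stays within $O(J^{-1/2})$ of $3/\sqrt2$.
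The same is true of the fluctuation $\gb\tht$, because
\[
   \av{(e\cdot\gb\tht)^3}=\av{(e\cdot v)^3}+O(R),\qquad
   \av{(e\cdot\gb\tht)^2}=\av{(e\cdot v)^2}+O(1).
\]
The effect is not caused by an asymmetry of the flow.
The estimates behind \eqref{q:Sp} are uniform in the phases and in the direction of $G$.
They therefore survive averaging over random phases, and also over a uniformly random rotation of the whole flow, which gives a homogeneous, isotropic and mirror-symmetric ensemble on $\R^d$.

In three dimensions $\sigma_3=-\frac1{10}$, so in the marginal flows the skewness does decay, but far more slowly than $R^{-1/2}$.
The fifth moment grows in both dimensions, since $\sigma_5=\frac32$ for $d=2$ and $\sigma_5=\frac{11}{10}$ for $d=3$.
By \eqref{q:Spow} with $\gamma$ small, local isotropy therefore fails in the very flows \eqref{q:power} for which Theorem~\ref{t:spec} gives the exact OC exponent.
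For those flows our bounds do not determine the sign of the small exponent of the planar skewness, nor the direction that attains the maximum in \eqref{q:Spow}.

\appendix
\section{Proofs of the lemmas}\label{s:app}

Since $\nu(q+q')\ge\min\{\nu(q),\nu(q')\}$, the weights satisfy
\begin{equation}\label{q:W}
   W_j(q+q',y+y')\le W_j(q,y)\,W_j(q',y').
\end{equation}
Directly from their definitions,
\begin{equation}\label{q:w}
   w_j\le W_j,\qquad w_{j-1}\le2^{-1/2}w_j,\qquad
   W_j\le\max\{1,2^{-j}|q|\}^{1/2}w_j\quad\text{if }q\ne0.
\end{equation}
We also use the following bound, for a Schwartz function $\psi$ on $\R^n$ and $\psi_j(z):=2^{jn}\psi(2^jz)$:
\begin{equation}\label{q:schw}
   \int|\psi_j(z-y)-\psi_j(z)|\,(1+2^j|z|)\dd z\le c(\psi)\,2^j|y|.
\end{equation}
For $2^j|y|\le1$ this is the mean value theorem, and for $2^j|y|\ge1$ it is the triangle inequality.

\begin{proof}[Proof of Lemma~\ref{t:op}]
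The measure of $\cK\cK'$ at transfer $q''$ is
\[
   \sum_{q+q'=q''}(\ex^{-\im q'\cdot y}\mu_q)*\mu'_{q'},
\]
so \eqref{q:W} gives the product bound.
The other bounds in (a) follow from $W_j\ge\max\{1,w_j,2^j|y|\}$, from $W_j(q,y)\ge W_j(q,0)$, and from $\|f(\cdot-y)-f\|_2\le|y|\,\|\gb f\|_2$.
Part (b) follows from \eqref{q:w} and $w_j(0,0)=0$.

For (c), let $\psi_j$ be the kernel of $\cM$.
The transfers $q\ne0$ have $W_j\le2w_j$ by \eqref{q:w}, and are handled by the product bound.
Since $\mu_0(\R^d)=0$, the transfer $q=0$ contributes to $\cM\cK$ the kernel
\[
   \int(\psi_j(z-y)-\psi_j(z))\,\mu_0(\mathrm dy).
\]
It contributes the same to $\cK\cM$, with the factors in the other order.
Both are bounded by \eqref{q:schw}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{t:multi}]
Writing $y-z^{(a)}$ for $y$ with $y_a$ replaced by $y_a-z$, we have
\[
   \widetilde{\cK^{(a)}f}(q,y)=\sum_{q'}\ex^{\im q'\cdot y_a}\int\mu_{q'}^{(a)}(\mathrm dz)\,\tilde f(q-q',y-z^{(a)}).
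\]
The first bound then follows from \eqref{q:W}.
The bounds \eqref{q:multi} follow from $W_j(0,0)=1$ and \eqref{q:w}.

Now suppose that $f$ has wavenumbers at most $\frac742^j$ in each variable.
Then $\tilde f(q,y)=0$ for $|q|>2p\,2^j$, and the remaining $q\ne0$ have $W_j\le(2p)^{1/2}w_j$.
For $q=0$, the function $\tilde f(0,\cdot)$ equals its convolution with $\psi_j$, for a fixed even Schwartz function $\psi$ on $\R^{dp}$.
Hence \eqref{q:schw} gives $|\tilde f(0,y)-\tilde f(0,0)|\le c\,2^j|y|\,\|f\|_j^*$.
\end{proof}

\end{document}
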